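\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Nott}[thm]{Notation}
\newtheorem{Ex}[thm]{Example}
\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{#1}}}

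\begin{document}

\title[Degenerate Cahn-Hilliard equation from Kawasaki dynamics]{Degenerate Cahn-Hilliard equation: From Kawasaki dynamics to the local equation and its large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the fourth-order Cahn-Hilliard equation with mobility $u(1-u)$ and Flory-Huggins potential from an Ising lattice gas with exchange dynamics, in every dimension and for all times. The gas occupies $N^d$ cells with $M$ sites each. We need only $M\ge N^{2+\beta}$ for some $\beta>0$, and the exponent $2$ cannot be lowered. We also prove the full large deviation principle for the paths of the density. The method combines a discrete integration by parts of arbitrarily high order with an energy equality for weak solutions that may contain pure phases.
\end{abstract}

\maketitle

\section{Introduction}

Giacomin and Lebowitz \cite{GL1,GL2} obtained the nonlocal Cahn-Hilliard equation from a lattice gas. Elbar and Skrzeczkowski \cite{ES1,ES2} proved that the nonlocal equation with degenerate mobility approaches the local one when the range of the interaction shrinks. Here we go from the particles to the local equation in one step, and we compute the probability of deviating from it. The limit equation, on the torus $\Td=\R^d/\mathbb Z^d$, is
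\begin{equation}\label{CH}
\p_tu=\DIV(m(u)\nabla\mu),\qquad \mu=-\Delta u+F'(u),
\end{equation}
where, for a fixed $\theta\in\R$,
\[
m(u)=u(1-u),\qquad F=\Phi+\theta m,\qquad \Phi(u)=u\log u+(1-u)\log(1-u).
\]
Its free energy is $E[u]=\int_{\Td}\frac12|\nabla u|^2+F(u)$.

To define the particle system, divide $\Td$ into cubic cells indexed by $\Lambda_N=(N^{-1}\mathbb Z/\mathbb Z)^d$. Each cell contains $M$ sites, and each site is occupied or empty. Let $u_x\in\{0,\frac1M,\dots,1\}$ be the occupied fraction of the cell $x$, and write $\av g=N^{-d}\sum_xg_x$. The number of sites is $K=MN^d$, and the Hamiltonian is $KH_N$, where
\begin{equation}\label{Ham}
H_N[u]=\tfrac12\av{u\,B_Nu}+\theta\av{m(u)}.
\end{equation}
The linear operator $B_N$ approximates $-\Delta$. Since $H_N$ is quadratic in the occupation variables, this is an Ising model. A particle and an empty site in adjacent cells are exchanged at rate $N^2M^{-1}e^{-\delta H/2}$, where $\delta H$ is the resulting change of $KH_N$. Thus the fractions form a Markov chain $u_N(t)$, in which a particle moves from $x$ to a neighbour $y$ at rate
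\begin{equation}\label{rate}
N^2M\,u_x(1-u_y)\exp\Big(-\frac K2\big(H_N[u^{x\to y}]-H_N[u]\big)\Big).
\end{equation}
The chain is reversible for the Gibbs measure
\[
\nu_N(u)=\mathcal Z_N^{-1}e^{-KH_N[u]}\prod_x\binom M{Mu_x}.
\]

There are three reasons to study the joint limit $N,M\to\infty$.
\begin{itemize}
\item It was observed in \cite{GL1} that the Cahn-Hilliard equation did not appear to be the exact macroscopic law of a system such as the Ising model with Kawasaki dynamics. Iterating the limits of \cite{GL1} and \cite{ES2} does not tell how many particles are needed. We find the optimal exponent for \eqref{rate}.
\item Well-posedness is not available for general data, so it matters which notion of weak solution the particles produce. The large deviation principle identifies this notion.
\item Equation \eqref{CH} is formally a gradient flow of $E$, but the standard construction \cite{EG} yields only an energy inequality. We prove the equality.
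\end{itemize}

\subsection{Main results}

\begin{Ass}[interaction and scaling]\label{ass}
\begin{enumerate}[label=(\Alph*)]
\item\label{assA} $B_N$ is a Fourier multiplier on $\Lambda_N$ with real even symbol $b_N(\xi)$, where $\xi\in2\pi\mathbb Z^d\cap(-\pi N,\pi N]^d$. There are $c,C>0$ and $\eps_N\to0$ such that
\[
c\min(|\xi|^2,\eps_N^{-2})\le b_N(\xi)\le C|\xi|^2,\qquad b_N(\xi)\to|\xi|^2\ \text{ for each }\xi.
\]
\item\label{assB} $M\ge N^{2+\beta}$ for some $\beta>0$.
\end{enumerate}
\end{Ass}

\begin{Ex}
Condition \ref{assA} holds in the following cases.
\begin{enumerate}[label=(\arabic*)]
\item $B_N=-\Delta_N$, the nearest-neighbour Laplacian. The pair couplings are then of order $\lambda:=N^2/M$, and \ref{assB} says that they tend to zero at some algebraic rate.
\item The operator of \cite{ES1}, with the integral replaced by a Riemann sum:
\[
(B_Nu)_x=\eps^{-2}(\eps N)^{-d}\sum_z\omega(z/\eps)(u_x-u_{x-z}).
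\]
Here $\omega\ge0$ is smooth, radial and compactly supported, with $\omega(0)>0$ and $\int y_iy_j\omega=2\delta_{ij}$. The range $\eps=\eps_N\to0$ is arbitrary subject to $\eps N\to\infty$.
\end{enumerate}
\end{Ex}

\begin{Nott}
Fix $T>0$. Let $\M$ be the compact metrizable space of measurable functions $\Td\to[0,1]$ with the weak topology, and let $\X=D([0,T];\M)$ be the Skorokhod space. Lattice functions are identified with functions constant on cells. We write $\iint$ for $\int_0^T\int_{\Td}$. For $u\in\M\cap H^2$, the flux $-m(u)\nabla\mu$ is the distribution
\[
J[u]=-\nabla u-\nabla(m(u)p)+p\nabla m(u),\qquad p=-\Delta u+\theta(1-2u).
\]
\end{Nott}

\begin{Def}\label{def}
A path $u\in C([0,T];\M)\cap L^2(0,T;H^2)$ has \emph{finite dissipation} if $J[u]=\sqrt{m(u)}\,g$ for some $g\in L^2((0,T)\times\Td)$. We take $g=0$ on $\{m(u)=0\}$ and write $g=g[u]$. Such a path is a \emph{weak solution} of \eqref{CH} if $\p_tu+\DIV J[u]=0$ in distributions.
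\end{Def}

\begin{thm}[Convergence of the lattice gas]\label{thm:hydro}
Let $d\ge1$ and let Assumption \ref{ass} hold. Suppose that $u_N(0)\to u^0$ in $\M$ in probability, and that $H_N[u_N(0)]$ is bounded in probability. Then the laws of $u_N$ are tight in $\X$, and every limit law is concentrated on weak solutions of \eqref{CH} with initial datum $u^0$. If \eqref{CH} has a smooth solution $\bar u$ on $[0,T]$ with $0<\bar u<1$ and $\bar u(0)=u^0$, then $u_N\to\bar u$ in probability.
\end{thm}

For example, take any $u^0\in\M\cap H^1$ and occupy the sites independently, with probability equal to the average of $u^0$ over their cell. Then $\E H_N\le C(1+\|\nabla u^0\|_2^2+\lambda)$, so the theorem applies.

For smooth $\varphi$ and $u\in C([0,T];\M)\cap L^2(0,T;H^2)$, let
\[
I_\varphi[u]=\Big[\int_{\Td}u\varphi\Big]_0^T-\iint\big(u\,\p_t\varphi+J[u]\cdot\nabla\varphi+m(u)|\nabla\varphi|^2\big).
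\]
Put $I[u]=\sup_\varphi I_\varphi[u]$ if $u$ has finite dissipation, and $I[u]=\infty$ for all other $u\in\X$. Then $I\ge0$, and $I$ vanishes exactly on weak solutions. By the Riesz theorem, for paths of finite dissipation,
\begin{equation}\label{Imin}
I[u]=\min\Big\{\frac14\iint|v-g[u]|^2:\ v\in L^2,\ \p_tu+\DIV(\sqrt{m(u)}\,v)=0\Big\},
\end{equation}
with $\min\emptyset=\infty$. This is the action of the Cahn-Hilliard-Cook equation with conservative noise of amplitude $\sqrt{2m(u)}$.

\begin{thm}[Large deviations]\label{thm:LDP}
Let $d\ge1$, let Assumption \ref{ass} hold, and let $u_N(0)$ have law $\nu_N$. Then $u_N$ satisfies the large deviation principle in $\X$ with speed $K$ and good rate function
\[
\mathcal I[u]=E[u(0)]-\min_\M E+I[u].
\]
That is, $\mathcal I$ has compact sublevel sets and, for closed $\mathcal C$ and open $\mathcal O$,
\[
\limsup_{N\to\infty}\frac1K\log\PP(u_N\in\mathcal C)\le-\inf_{\mathcal C}\mathcal I,\qquad
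\liminf_{N\to\infty}\frac1K\log\PP(u_N\in\mathcal O)\ge-\inf_{\mathcal O}\mathcal I.
\]
\end{thm}

\begin{thm}[Energy equality]\label{thm:energy}
Let $I[u]<\infty$, and let $v$ be admissible in \eqref{Imin}. Then $u\in C([0,T];H^1)$ and
\[
E[u(t_2)]-E[u(t_1)]=-\int_{t_1}^{t_2}\!\int_{\Td}g[u]\cdot v\qquad(0\le t_1\le t_2\le T).
\]
In particular, every weak solution satisfies $\frac d{dt}E[u]=-\int_{\Td}|g[u]|^2$.
\end{thm}

\begin{thm}[Optimality of the exponent]\label{thm:sharp}
Let $B_N=-\Delta_N$ and $M=\lfloor N^a\rfloor$ with $1<a<2$. There are configurations $v_N\to u^0=\frac12+\frac14\cos2\pi x_1$, with $H_N[v_N]$ bounded, from which the chain makes no jump before time $T$ with probability tending to one. The constant path $u^0$ does not solve \eqref{CH}.
\end{thm}

\begin{rem}
The lower bound in Theorem \ref{thm:LDP} holds at every path, including those which develop pure phases. Hence every weak solution costs only the free energy of its initial datum. If several weak solutions share a datum, the particles do not distinguish them on the exponential scale.
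\end{rem}

\subsection{Key components of the proof}
\begin{itemize}
\item The rates depend exponentially on the difference $s$ of the pressure between two cells. Equation \eqref{CH} is visible in the part of $s$ of size $1/N$, whereas its thermal fluctuations are of size $\sqrt\lambda$, which may be as large as $N^{-\beta/2}$. A Taylor expansion of the rates therefore leaves diverging errors. Instead we freeze everything except the number of particles which have crossed one bond. In this variable, the continuous integration by parts formula holds to any order in $\lambda$, up to a term controlled by the Dirichlet form (Lemma \ref{lem:ibp}).
\item One test function in this formula gives the particle counterpart of the second-order entropy estimate of \cite{ES1,ES2}, with a constant that does not see the thermal fluctuations. Another one shows that the current can be replaced by its linearization.
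\item For the lower bound we must approximate any path of finite cost by smooth paths with values in $(0,1)$. The obstacle is the nonconvex term $\iint m(u)|\nabla\Delta u|^2$. We show that it controls $\Delta u$ in $L^3$ and $\nabla\sqrt{m(u)}$ in $L^6$. These are exactly the exponents needed to commute the weight with a mollifier. The energy equality follows from the same approximation.
\end{itemize}

\subsection{Literature review}

\paragraph{\underline{From particles to Cahn-Hilliard}}
The limit in \cite{GL1} keeps the interaction range fixed and gives a second-order nonlocal equation; for large deviations in that setting see \cite{AG}. Bertini, Landim and Olla \cite{BLO} derived a fourth-order equation with constant mobility, together with its large deviations, from a model with continuous spins. Near the critical point, a one-dimensional stochastic Cahn-Hilliard equation with constant mobility is obtained from Ising-Kac-Kawasaki dynamics in \cite{Zh}. Degenerate mobilities have been reached from nonlocal deterministic equations \cite{ES1,ES2,CES}. We know of no earlier derivation of \eqref{CH} from an exclusion process at explicit scales. Our passage to the limit in the linearized flux follows the compactness strategy of \cite{ES1,ES2}.

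\paragraph{\underline{Large deviations and gradient flows}}
We use the scheme of superexponential estimates and tilted dynamics of Kipnis, Olla and Varadhan \cite{KOV,KL}. Discarding a part of the current through the Dirichlet form is the basic idea of Varadhan's nongradient method \cite[Chapter 7]{KL}. The approximation problem behind the lower bound was solved for second-order equations in \cite{QRV,FG}, and a model with many particles per site is treated in \cite{GH}. Links between large deviations, gradient flows and the energy equality are developed in \cite{MPR,GH,GHW}.

\paragraph{\underline{The degenerate equation}}
Weak solutions were constructed in \cite{EG} and, by minimizing movements, in \cite{LMS}. Lemma \ref{lem:bernis} is an inequality of the type proved for smooth positive functions by Bernis \cite{Be} and Gr\"un \cite{Gr}. We need it for rough functions which may touch $0$ and $1$. To our knowledge, Theorem \ref{thm:energy} is new.

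\subsection{Open problems concerning other scalings}
We do not treat the critical regime $M\simeq N^2$, where one expects the thermal fluctuations to change the mobility. Also, our exchanges have the range of one cell. The case in which the sites form a finer lattice and only adjacent sites are exchanged, as in \cite{GL1}, is not covered.

\section{Uniform estimates for the particle system}

Throughout this section Assumption \ref{ass} holds and $N$ is large. Constants $c,C$ and terms $o(1)$ do not depend on the bond, the configuration or the measure $P$ below.

\subsection{Currents and the Dirichlet form}
A bond is a pair $b=(x,y)$ with $y=x+e_i/N$, and $\nabla_bg=N(g_y-g_x)$. For functions of bonds, $\av\cdot=N^{-d}\sum_b$. Let
\[
p=B_Nu+\theta(1-2u),\qquad Q[u]=\av{\nabla u\,\nabla B_Nu}\simeq\sum_\xi|\xi|^2b_N(\xi)|\hat u(\xi)|^2.
\]
By \ref{assA}, for each $\gamma>0$ and all $N\ge N(\gamma)$,
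\begin{equation}\label{interp}
\av{p^2}\le C(1+Q),\qquad\av{|\nabla u|^2}\le\gamma Q+C_\gamma.
\end{equation}
On the bond $b$ put
\[
s=p_y-p_x,\quad a^+=u_x(1-u_y),\quad a^-=u_y(1-u_x),\quad m_b=\tfrac12(a^++a^-).
\]
Since $H_N$ is quadratic, the jump $x\to y$ changes $KH_N$ by $s+\lambda_b$, and the jump $y\to x$ changes it by $-s+\lambda_b$. Here
\[
\lambda_b=\frac1{2K}\sum_\xi(b_N(\xi)-2\theta)|1-e^{\mathrm i\xi_i/N}|^2\in[0,C\lambda],\qquad\lambda=\frac{N^2}M\le N^{-\beta}.
\]
The two rates are therefore $N^2Mc^\pm$, with $c^\pm=a^\pm e^{(\mp s-\lambda_b)/2}$. The current and its linearization are
\[
j=N(c^+-c^-),\qquad\tilde j=-N(u_y-u_x+m_bs)=-\nabla_bu-m_b\nabla_bp.
\]
For a probability measure $P$ on configurations, with expectation $\E_P$, define
\[
D_b=N^2\sum_u\Big(\sqrt{P(u)c^+(u)}-\sqrt{P(u^{x\to y})c^-(u^{x\to y})}\Big)^2,\qquad\D=\D(P)=\av{D_b}.
\]
The sum runs over the configurations in which the jump is possible. By reversibility, $K\D(P)$ is the Dirichlet form of $\sqrt{P/\nu_N}$.

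\begin{thm}\label{thm:static}
For every $P$ and every deterministic function $\zeta$ of the bond,
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\E_PQ\le C(1+\D)$,
\item\label{A2} $\E_P\av{|c^++c^--2m_b|}\le o(1)(1+\D)$,
\item\label{A3} $|\E_P\av{\zeta(j-\tilde j)}|\le o(1)\|\zeta\|_\infty(1+\D)$.
\end{enumerate}
\end{thm}

\subsection{Estimates on one bond}
Fix $b$. Moving particles across $b$ partitions the configurations into \emph{fibres}. We label each fibre by consecutive integers $k$, so that the jump $x\to y$ is $k\to k+1$. Sums over $k$ run over all fibres unless one is fixed. Thus
\[
D_b=N^2\sum_kd_k^2,\qquad d_k=\sqrt{P(k)c^+(k)}-\sqrt{P(k+1)c^-(k+1)}.
\]
The number $\sigma=\min(u_x+u_y,2-u_x-u_y)$ is constant on a fibre. If $\sigma=0$, the fibre is a point and $c^\pm=m_b=0$. Otherwise put $r=\log(a^-/a^+)\in[-\infty,\infty]$ and $\Theta=r+s$. Then
\begin{equation}\label{basic}
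\frac\sigma4\le m_b\le\frac\sigma2,\qquad u_y-u_x=2m_b\tanh\frac r2,\qquad\frac{c^-}{c^+}=e^\Theta.
\end{equation}
We extend all these quantities to real $k$, with $u_x$ and $u_y$ affine in $k$. Then $s'=2\lambda_b$ and $r'=M^{-1}(m(u_x)^{-1}+m(u_y)^{-1})$, and $r$ runs from $-\infty$ to $\infty$ along the fibre.

A fibre is \emph{thick} if $\sigma\ge N^{-2}$, and \emph{thin} otherwise. On a thick fibre $1/(M\sigma)\le\lambda$. Where $|r|\le7$, the numbers $u_x,u_y,1-u_x,1-u_y$ are at least $c\sigma$, so
\begin{equation}\label{rder}
|r^{(i)}|\le C_i\lambda^i\quad(i\ge1)\qquad\text{on thick fibres, where }|r|\le7.
\end{equation}

For a function $Y$ of $k$, let $\p^*Y(k)=c^+(k)Y(k)-c^-(k)Y(k-1)$. In particular $j=N\p^*1$. Also write $h=(\sqrt{c^+}-\sqrt{c^-})^2$.

\begin{lem}\label{lem:elem}
We have
\begin{align}
N|\E_P\,\p^*Y|&\le D_b^{1/2}\Big(2\,\E_P\big[c^+Y(k)^2+c^-Y(k-1)^2\big]\Big)^{1/2},\label{CS}\\
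\E_Ph&\le N^{-2}D_b+C(\lambda+M^{-1/2}).\label{crude}
\end{align}
\end{lem}
\begin{proof}
Summation by parts gives
\[
\E_P\,\p^*Y=\sum_kY(k)\,d_k\Big(\sqrt{P(k)c^+(k)}+\sqrt{P(k+1)c^-(k+1)}\Big),
\]
and \eqref{CS} follows from the Cauchy-Schwarz inequality.

Next, $c^+(k)c^-(k+1)=a^+(k)a^-(k+1)$. The square root of this number differs by $O(M^{-1/2})$ from the value of $\sqrt{a^+a^-}$ at $k$, and also from its value at $k+1$. Expanding $d_k^2$ and using $2\sqrt{P(k)P(k+1)}\le P(k)+P(k+1)$, we find
\[
N^{-2}D_b\ge\E_P\big[c^++c^--2\sqrt{a^+a^-}\big]-CM^{-1/2}.
\]
This proves \eqref{crude}, because
\begin{equation}\label{csum}
c^++c^-=h+2e^{-\lambda_b/2}\sqrt{a^+a^-}.\qedhere
\end{equation}
\end{proof}

The error $\lambda$ in \eqref{crude} is thermal. It disappears when the force $\Theta$ is beyond the thermal range. Define the following subsets of the thick fibres:
\[
\B_R=\{|r|,|s|\le R\},\qquad\T_\kappa^\pm=\{\pm\Theta\ge\kappa,\ \pm r\ge-5,\ \pm s\ge-5\},\qquad\T_\kappa=\T^+_\kappa\cup\T^-_\kappa.
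\]
Fix an integer $q\ge\max(3,8/\beta)$, so that $\lambda^{q/4}\le N^{-2}$.

\begin{lem}[Large forces]\label{lem:tail}
We have
\[
N^2\E_P\big[\sigma(1+|s|)\one_{\T_1}\big]+N^2\E_P\big[\sigma|\Theta|^q\one_{\B_5}\big]\le C(1+D_b).
\]
\end{lem}
\begin{proof}
Let $0<\kappa\le1$, and fix a thick fibre which meets $\T^+_\kappa$. Since $r$ and $s$ are nondecreasing, $\T^+_\kappa=\{k\ge k_1\}$ there. At $k_1$ we have $\min(r,7)+s\ge\kappa$. By \eqref{rder}, this function is $C\lambda$-Lipschitz as long as $r\ge-7$. Hence, for a small $c$, the point $k_0=k_1-\lfloor c\kappa/\lambda\rfloor$ belongs to the fibre, and $\Theta\ge\kappa/2$ for $k\ge k_0$.

The numbers $X_k=\sqrt{P(k)c^-(k)}$ then satisfy $X_{k+1}\le e^{-\kappa/4}X_k+|d_k|$ for $k\ge k_0$. Iteration and Young's convolution inequality give
\[
\kappa^2\sum_{k\ge k_1}X_k^2\le C\sum_kd_k^2+Ce^{-c\kappa^2/\lambda}X_{k_0}^2.
\]
Sum over the fibres. The sum of the $X_{k_0}^2$ is at most $\E_Pc^-\le N^{-2}D_b+C$, by Lemma \ref{lem:elem} and \eqref{csum}. On $\T_\kappa^+$ we have $c^-\ge c\sigma e^{s/2}\ge c\sigma(1+|s|)$. The set $\T^-_\kappa$ is treated by exchanging $x$ and $y$. Therefore
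\[
\kappa^2\E_P\big[\sigma(1+|s|)\one_{\T_\kappa}\big]\le CN^{-2}D_b+Ce^{-c\kappa^2/\lambda}.
\]
For $\kappa\ge\lambda^{1/4}$ the last term is at most $CN^{-2}$. Taking $\kappa=1$ proves the first bound. For the second, multiply by $\kappa^{q-2}$ and sum over dyadic $\kappa\in[\lambda^{1/4},1]$. The remaining region $|\Theta|\le2\lambda^{1/4}$ contributes at most $C\lambda^{q/4}\le CN^{-2}$.
\end{proof}

\begin{lem}[Integration by parts]\label{lem:ibp}
Let $\psi$ be a smooth function of $k$, supported in $\B_4$, with $|\psi^{(i)}|\le C\sigma\lambda^i$ for $0\le i\le q$. Then
\[
\psi'-\psi\Theta=\p^*Y+e,\qquad N^2\E_P|e|\le C(1+D_b),
\]
where
\begin{equation}\label{Y}
Y(k)=\frac1{c^+(k)}\sum_{i=0}^{q-2}\alpha_i\,\psi(k+i)\,\big(1+O(|\Theta(k)|+\lambda)\big).
\end{equation}
The constants $\alpha_i$ depend only on $q$, and $\sum\alpha_i=1$.
\end{lem}
\begin{proof}
On a thick fibre, write $\nu_N=e^{-U(k)}$, and extend $U$ to real $k$ by using Gamma functions in the binomial coefficients. The standard asymptotics of the derivatives of $\log\Gamma$ give, on $\B_5$,
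\begin{equation}\label{U}
U'=\Theta+O\Big(\frac1{M\sigma}\Big),\qquad|U^{(i)}|\le C_i\lambda^{i-1}\le C_i\lambda^{i/2}\quad(i\ge2).
\end{equation}
For large $N$, all points within distance $2q$ of $\B_4$ lie in $\B_5$. There $U'$ is bounded, so the values of $e^{-U}$ at points at bounded distance are comparable.

Let $f=\psi e^{-U}$. By \eqref{U}, $|f^{(q)}|\le C\sigma(|\Theta|+\sqrt\lambda)^qe^{-U}$. Lemma \ref{lem:FD} shows that $G(k)=\sum_i\alpha_if(k+i)$ satisfies
\[
e^{U(k)}\big(G(k)-G(k-1)\big)=\psi'-\psi U'+O\big(\sigma(|\Theta|+\sqrt\lambda)^q\one_{\B_5}\big).
\]
Set $Y=e^UG/c^+$, with $Y=0$ where $G=0$. Then \eqref{Y} holds. The left side above equals $\p^*Y$, by the detailed balance relation $e^{-U(k-1)}c^+(k-1)=e^{-U(k)}c^-(k)$. Finally $\psi(U'-\Theta)=O(1/M)$, and Lemma \ref{lem:tail} bounds the other error.
\end{proof}

\subsection{Proof of Theorem \ref{thm:static}}
Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-3,3]$ and supported in $[-4,4]$. On thick fibres put
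\[
\chi=\chi_0(r)\chi_0(s),\qquad\RR=N^2\sigma\Big(\tanh^2\frac r2+(1+|s|)\one_{\B_3^c}\Big).
\]
On thin fibres put $\chi=\RR=0$. Note that $N^2\sigma|\chi'|\le C\lambda\RR$.

\step{Step 1: The second-order estimate.} Apply Lemma \ref{lem:ibp} to $\psi=\chi\,(u_y-u_x)$. Here $N^2|\psi'|\le C\lambda(1+\RR)$, and
\[
|Y(k)|+|Y(k-1)|\le C\sigma^{-1}\big(|u_y-u_x|+M^{-1}\big)\one_{\B_5}.
\]
Since $c^\pm\le C\sigma$ on $\B_5$, \eqref{CS} yields
\begin{equation}\label{st1}
N^2\E_P[\psi\Theta]\le C(1+D_b)+C\lambda\,\E_P\RR+CD_b^{1/2}(1+\E_P\RR)^{1/2}.
\end{equation}
We claim that, on thick fibres,
\begin{equation}\label{st2}
\nabla_bu\,\nabla_bp+c\RR\le N^2\psi\Theta+CN^2\sigma(1+|s|)\one_{\T_1}.
\end{equation}
Indeed, $\psi\Theta-(u_y-u_x)s=(u_y-u_x)(\chi r-(1-\chi)s)$, and there are three cases.
\begin{itemize}
\item On $\B_3$ this equals $(u_y-u_x)r\ge\sigma\tanh^2(r/2)$.
\item On $\T_1$ all terms of \eqref{st2} are $O(N^2\sigma(1+|s|))$.
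\item At all other points, $rs<0$ and $|r|,|s|\ge2$. There the expression equals $|u_y-u_x|(\chi|r|+(1-\chi)|s|)$. This is at least $c\sigma(1+|s|)$, because $|s|\le4$ when $\chi>0$.
\end{itemize}
On thin fibres, $|\nabla_bu\,\nabla_bp|\le|s|$. Combining \eqref{st1}, \eqref{st2} and Lemma \ref{lem:tail}, and absorbing $\E_P\RR$, we get
\[
\E_P[\nabla_bu\,\nabla_bp+c\RR]\le C(1+D_b)+\E_P|s|.
\]
Now sum over bonds. We have $\av{\nabla u\,\nabla p}=Q-2\theta\av{|\nabla u|^2}$ and $\av{|s|}\le C\av{p^2}^{1/2}$. So \eqref{interp} gives
\begin{equation}\label{QR}
\E_P\big[Q+\av\RR\big]\le C(1+\D),
\end{equation}
which contains \ref{A1}.

\step{Step 2: The total jump rate.} By \eqref{csum} and $(\sqrt{a^+}-\sqrt{a^-})^2\le|u_y-u_x|$,
\[
|c^++c^--2m_b|\le h+C\lambda+N^{-1}|\nabla_bu|.
\]
Thus \ref{A2} follows from \eqref{crude}, \eqref{interp} and \eqref{QR}.

\step{Step 3: The current.} Apply Lemma \ref{lem:ibp} to $\psi=\chi m_b$. Again $N^2|\psi'|\le C\lambda(1+\RR)$. By \eqref{basic}, $m_br-(u_y-u_x)=O(\sigma r^2)$ on $\B_3$. On the rest of a thick fibre, both $N\psi\Theta$ and $\tilde j$ are $O(N\sigma(1+|s|))$. On thin fibres $|\tilde j|\le(1+|s|)/N$. Hence $|\tilde j+N\psi\Theta|\le C(1+|s|+\RR)/N$ everywhere, and
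\[
\E_P\av{|\tilde j-N\p^*Y|}\le CN^{-1}(1+\D).
\]

It remains to estimate $j-N\p^*Y=N\p^*(1-Y)$. The function $Y$ is bounded. On $\B_1$ we have $m_b/c^+=1+O(|r|+|s|+\lambda)$. By \eqref{Y} and $\sum\alpha_i=1$, it follows that on thick fibres
\[
|1-Y(k)|+|1-Y(k-1)|\le C\min(1,|r|+|\Theta|+\lambda).
\]
Moreover $(c^++c^-)\min(1,\Theta^2)\le Ch$ and $c^++c^-\le h+\sigma$. On all fibres, therefore,
\[
c^+(1-Y(k))^2+c^-(1-Y(k-1))^2\le C\big(h+N^{-2}\RR+\lambda^2+N^{-2}\big).
\]
By \eqref{CS}, \eqref{crude} and \eqref{QR},
\[
|\E_P\av{\zeta N\p^*(1-Y)}|\le C\|\zeta\|_\infty\D^{1/2}\big(N^{-2}\D+o(1)\big)^{1/2}.
\]
This proves \ref{A3}.\qed

\section{Energy equality for the local problem}

\subsection{Approximating paths}
For $u\in\M\cap H^2$ we abbreviate
\[
m=m(u),\qquad w=\sqrt m,\qquad z=\Delta u,\qquad A=\nabla u/w,
\]
with $A=0$ on $\{w=0\}$. Note that $\nabla u=0$ and $z=0$ a.e. on this set. By Lemma \ref{lem:LV}, $A\in L^4$. The gradients of $\sqrt u$, $\sqrt{1-u}$ and $w$ are bounded by $|A|$. The relation $J[u]=wg$ can be written
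\begin{equation}\label{g1}
\nabla(mz)=wg_1+z\nabla m,\qquad g_1=g+A-2\theta w\nabla u.
\end{equation}

\begin{lem}\label{lem:bernis}
Suppose that \eqref{g1} holds with $g_1\in L^2$ vanishing on $\{w=0\}$. Then
\[
\nabla(wz)=g_1+z\nabla w,\qquad\|z\|_3^3+\|A\|_6^6\le C\|g_1\|_2^2.
\]
\end{lem}
\begin{proof}
We have $mz\in L^2\cap W^{1,4/3}$ and $m\in W^{1,4}$. So the product rule applies to $mz(m+\tau)^{-1/2}$ for $\tau>0$. Letting $\tau\to0$ gives the first formula, by dominated convergence.

Likewise $z_\tau=mz/(m+\tau)$ tends to $z$ in $L^2$, and
\[
\nabla z_\tau\cdot\nabla u=\frac m{m+\tau}\,g_1\cdot A+\frac{\tau m}{(m+\tau)^2}(1-2u)\,z|A|^2.
\]
The right side tends to $g_1\cdot A$ in $L^1$. For $G\in C^1(\R)$ with bounded derivative, we may thus pass to the limit in $\int G(z_\tau)z=-\int G'(z_\tau)\nabla z_\tau\cdot\nabla u$ and obtain
\[
\int G(z)z=-\int G'(z)\,g_1\cdot A.
\]
Suppose $z\in L^\ell$ with $2\le\ell<3$, and put $\ell_*=4\ell/(\ell+1)\in(\ell,3)$. Choose $G(0)=0$ and $G'(z)=z_n^{\ell_*-2}$, where $z_n=\min(|z|,n)$. H\"older's inequality gives
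\[
c\|z_n\|_{\ell_*}^{\ell_*}\le\|z_n\|_{\ell_*}^{\ell_*-2}\|g_1\|_2\|A\|_{2\ell}.
\]
Let $n\to\infty$ and use Lemma \ref{lem:LV}. We find $z\in L^{\ell_*}$ and
\[
\|z\|_{\ell_*}^2\le C\|g_1\|_2\|z\|_\ell^{1/2}\le C\|g_1\|_2\|z\|_{\ell_*}^{1/2},
\]
with $C$ independent of $\ell$. Starting from $\ell=2$, the iterated exponents tend to $3$. Hence $\|z\|_3^3\le C\|g_1\|_2^2$, and Lemma \ref{lem:LV} bounds $\|A\|_6$.
\end{proof}

Let $\eta_\delta$ be a standard mollifier in space, with $\delta$ small, and write $f_\delta=f*\eta_\delta$. Define
\[
u^\delta=\delta^2+(1-2\delta^2)u_\delta,\qquad w^\delta=\sqrt{m(u^\delta)},\qquad v^\delta=(1-2\delta^2)\frac{(wv)_\delta}{w^\delta}.
\]

\begin{prop}\label{prop:approx}
Let $u$ have finite dissipation. Let $v\in L^2$ vanish on $\{w=0\}$ and satisfy $\p_tu+\DIV(wv)=0$. Then $\delta^2\le u^\delta\le1-\delta^2$ and $\p_tu^\delta+\DIV(w^\delta v^\delta)=0$. In particular $u^\delta\in H^1(0,T;H^n)$ for all $n$. As $\delta\to0$,
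\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $u^\delta\to u$ in $C([0,T];\M)$, and $E[u^\delta(t)]\to E[u(t)]\in\R\cup\{\infty\}$ for every $t$,
\item\label{B2} $v^\delta\to v$ in $L^2((0,T)\times\Td)$,
\item\label{B3} $g[u^\delta]\to g[u]$ in $L^2((0,T)\times\Td)$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertions and \ref{B1} are standard properties of mollification. By concavity, $m(u^\delta)\ge m(u_\delta)\ge m_\delta$. The Cauchy-Schwarz inequality then gives $|v^\delta|^2\le(|v|^2)_\delta$. This shows that $v^\delta\to0$ a.e. on $\{w=0\}$, while clearly $v^\delta\to v$ a.e. on $\{w>0\}$. Vitali's theorem proves \ref{B2}.

The same argument, applied to $A$, gives $\nabla u^\delta/w^\delta\to A$ in $L^2$. Since
\[
g[u^\delta]=-\frac{\nabla u^\delta}{w^\delta}+2\theta w^\delta\nabla u^\delta+(1-2\delta^2)\,w^\delta\nabla z_\delta,
\]
it remains to prove that $w^\delta\nabla z_\delta\to g_1$ in $L^2$. By Lemmas \ref{lem:LV} and \ref{lem:bernis}, $g_1\in L^2$, $z\in L^3$ and $A\in L^6$ in space and time. Write
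\[
w^\delta\nabla z_\delta=\nabla(wz)_\delta+\big(w\nabla z_\delta-\nabla(wz)_\delta\big)+(w^\delta-w)\nabla z_\delta.
\]
The first term tends to $g_1+z\nabla w$ by Lemma \ref{lem:bernis}. The second tends to $-z\nabla w$ by Lemma \ref{lem:comm} and dominated convergence in time.

For the third term, the triangle inequality in $L^2(\eta_\delta(x-y)\,dy)$ gives
\[
\big|\sqrt{u^\delta(x)}-\sqrt{u(x)}\big|\le\delta+\Big(\int\eta_\delta(x-y)\big|\sqrt{u(y)}-\sqrt{u(x)}\big|^2dy\Big)^{1/2},
\]
and similarly for $1-u$. Therefore $\|w^\delta-w\|_{L^6}\le C\delta(1+\|A\|_{L^6})$. As $\delta\nabla z_\delta\to0$ in $L^3$, the third term tends to zero in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:energy}}
We may replace $v$ by zero on $\{w=0\}$. For $u^\delta$ we have $g[u^\delta]=-w^\delta\nabla(-\Delta u^\delta+F'(u^\delta))$, so the usual chain rule gives
\[
E[u^\delta(t_2)]-E[u^\delta(t_1)]=-\int_{t_1}^{t_2}\!\int_{\Td}g[u^\delta]\cdot v^\delta.
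\]
We pass to the limit by Proposition \ref{prop:approx}. Since $E[u(t)]$ is finite for some $t$, it is finite and continuous on $[0,T]$. Thus $u$ is bounded in $H^1$, hence continuous in $L^2$ and weakly continuous in $H^1$. Its $H^1$ norm is then continuous, so $u\in C([0,T];H^1)$. For a weak solution, take $v=g[u]$.\qed

\subsection{Uniqueness of smooth solutions among weak ones}

\begin{lem}\label{lem:uniq}
Let $V$ be a smooth vector field. Let $u$ and $\bar u$ solve
\begin{equation}\label{driven}
\p_tu+\DIV(J[u]+m(u)V)=0
\end{equation}
with the same initial datum. If $u$ has finite dissipation and $\bar u$ is smooth with $0<\bar u<1$, then $u=\bar u$.
\end{lem}
\begin{proof}
Apply Proposition \ref{prop:approx} with $v=g[u]+wV$. Then $u^\delta$ solves \eqref{driven} with an additional flux $w^\delta e^\delta$, where $e^\delta\to0$ in $L^2$. Put
\begin{gather*}
y=u^\delta-\bar u,\qquad\psi=\Phi'(u^\delta)-\Phi'(\bar u),\qquad\bar m=m(\bar u),\\
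\bar W=\frac{J[\bar u]}{\bar m}+V,\qquad\mathcal H=\int\Phi(u^\delta)-\Phi(\bar u)-\Phi'(\bar u)y\ \ge\ 2\|y\|_2^2.
\end{gather*}
The flux of $u^\delta$ is $m(u^\delta)(\bar W-\nabla\psi+\nabla(\Delta y+2\theta y))+w^\delta e^\delta$. Also
\[
m(u^\delta)\nabla\psi=\nabla y-\frac{m(u^\delta)-\bar m}{\bar m}\nabla\bar u.
\]
Use $\p_t\bar u=-\DIV(\bar m\bar W)$ and $m(u^\delta)-\bar m-m'(\bar u)y=-y^2$ to obtain
\begin{align*}
\frac{d\mathcal H}{dt}={}&\int\big(w^\delta\nabla\psi\cdot e^\delta-|w^\delta\nabla\psi|^2\big)+\int\frac{y^2}{\bar m}\nabla\bar u\cdot\bar W\\
&-\int(\Delta y+2\theta y)\DIV\Big(\nabla y-\frac{m(u^\delta)-\bar m}{\bar m}\nabla\bar u\Big).
\end{align*}
The last line is at most $-\|\Delta y\|_2^2+C\|y\|_{H^2}\|y\|_{H^1}\le C\|y\|_2^2$, by interpolation. Hence $\mathcal H'\le C\mathcal H+\frac14\|e^\delta\|_2^2$, with $C$ independent of $\delta$. Since $\mathcal H(0)\to0$, Gr\"onwall's lemma gives $u=\bar u$.
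\end{proof}

\section{Limit $N\to\infty$}

Except in the last subsection, Assumption \ref{ass} holds. We denote by $\PP_P$ the law of the chain with initial law $P$, and drop the index of $\nu_N$. A sequence of events is \emph{negligible} if $K^{-1}\log\PP_\nu\to-\infty$ on it. A vector field $\zeta$ is identified with the bond function $\zeta_b=\zeta_i(x)$. Open balls in $\M$ and $\X$ are written $\mathsf B_\rho$.

\subsection{Exponential estimates}

\begin{lem}[Gibbs measure]\label{lem:gibbs}
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $H_N[v]\le R$, then $\nu(v)\ge e^{-C_RK}$.
\item\label{C2} For $v\in\M$, $\lim_{\rho\to0}\limsup_NK^{-1}\log\nu(\mathsf B_\rho(v))\le-E[v]+\min E$.
\item\label{C3} For smooth $v\in\M$, there are configurations $v_N\to v$ with $H_N[v_N]$ bounded and $K^{-1}\log\nu(v_N)\to-E[v]+\min E$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $(M+1)^{-1}\le\binom M{Mu}e^{M\Phi(u)}\le1$, and there are $(M+1)^{N^d}=e^{o(K)}$ configurations. So, uniformly,
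\[
K^{-1}\log\nu(v)=-E_N[v]+\min E_N+o(1),\qquad E_N=H_N+\av\Phi.
\]
This gives \ref{C1}. If $v_N\to v$ in $\M$ with $E_N[v_N]$ bounded, then \ref{assA} shows that $v_N\to v$ strongly in $L^2$. Fatou's lemma for the Fourier series gives $\liminf E_N[v_N]\ge E[v]$. If $v$ is smooth, rounding its lattice values to multiples of $1/M$ changes the discrete gradient by $O(N/M)$, so $E_N[v_N]\to E[v]$. Smooth functions are dense in energy, hence $\min E_N\to\min E$. Now \ref{C2} and \ref{C3} follow.
\end{proof}

We use the Feynman-Kac bound for reversible chains \cite[Appendix 1, Lemma 7.2]{KL}. For $V(t,u)$ continuous in time, it reads
\begin{equation}\label{FK}
\E_\nu\exp\Big(K\int_0^tV(t',u_N(t'))\,dt'\Big)\le\exp\Big(K\int_0^t\sup_P\{\E_PV(t',\cdot)-\D(P)\}\,dt'\Big).
\end{equation}

\begin{lem}\label{lem:exp}
Let $\zeta$ be a deterministic bond function, continuous in time and bounded uniformly in $N$.
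\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} $\PP_\nu(\int_0^TQ>R)\le e^{-K(cR-T)}$.
\item\label{D2} For every $\gamma>0$, the following event is negligible:
\[
\sup_{t\le T}\Big|\int_0^t\av{\zeta(j-\tilde j)}\Big|+\int_0^T\av{|c^++c^--2m_b|}>\gamma.
\]
\item\label{D3} $\E_\nu e^{KW_\zeta}\le1$, where $W_\zeta=\int_0^T\av{j\zeta-\frac12(c^++c^-)\zeta^2}$.
\item\label{D4} For each $L>0$ and large $N$, $\E_\nu\exp(LK\int_0^T\av{c^++c^-})\le e^{C_LK}$.
\end{enumerate}
\end{lem}
\begin{proof}
Items \ref{D1} and \ref{D4} follow from \eqref{FK} with \ref{A1} and \ref{A2}, respectively. Item \ref{D3} follows from \eqref{FK} and \eqref{CS} with $Y=\zeta_b$.

Let $V$ be either integrand in \ref{D2}. By Theorem \ref{thm:static}, $|\E_PV|\le\gamma_N(1+\D)$ with $\gamma_N\to0$. Applying \eqref{FK} to $\pm V/\gamma_N$, we get
\[
\PP_\nu\Big(\Big|\int_0^tV\Big|>\frac\gamma4\Big)\le2\exp\Big(KT-\frac{K\gamma}{4\gamma_N}\Big)\qquad\text{for each }t\le T.
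\]
Deterministically $|p|\le CN^{2+d/2}$, so $|V|\le e^{o(K)}$. A union bound over a grid of $e^{o(K)}$ times gives \ref{D2}.
\end{proof}

For smooth $\varphi$, the exponential martingale $Z^\varphi$ associated with $K\av{u_N\varphi}$ is given by
\begin{equation}\label{mart}
\frac1K\log Z_t^\varphi=\big[\av{u_N\varphi}\big]_0^t-\int_0^t\big(\av{u_N\p_t\varphi}+\av{j\nabla\varphi}+\mathcal E_\varphi\big).
\end{equation}
It starts from $1$. Here, with $\Psi(a)=e^a-1-a$,
\[
\mathcal E_\varphi=N^2\av{c^+\Psi(\nabla\varphi/N)+c^-\Psi(-\nabla\varphi/N)}=\tfrac12\av{(c^++c^-)(|\nabla\varphi|^2+O(1/N))}.
\]
By \ref{D2}, we may replace $j$ by $\tilde j$ and $\mathcal E_\varphi$ by $\av{m_b|\nabla\varphi|^2}$ in \eqref{mart}. Outside a negligible event, the error is below any fixed $\gamma>0$, uniformly in $t$. The same applies to $W_\zeta$.

\subsection{Compactness}

\begin{lem}\label{lem:cont}
Let $v_N$ be paths of configurations such that $\int_0^TQ[v_N]\le R$ and $v_N\to u$ in $\X$, possibly along a subsequence. Then $u\in L^2(0,T;H^2)$. If $\zeta_N\to\zeta$ in $C^1$, then
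\[
\int_0^T\av{\tilde j\,\zeta_N}\to\iint J[u]\cdot\zeta,\qquad\int_0^T\av{m_b\zeta_N^2}\to\iint m(u)|\zeta|^2.
\]
\end{lem}
\begin{proof}
Each Fourier coefficient of $v_N$ converges boundedly for a.e. $t$. Fatou's lemma gives $u\in L^2(0,T;H^2)$. By \ref{assA},
\[
\int_0^T\sum_{|\xi|>L}|\xi|^2|\hat v_N|^2\le\frac{CR}{\min(L^2,\eps_N^{-2})}.
\]
Hence $v_N$ and its discrete gradient converge strongly in $L^2$ to $u$ and $\nabla u$. By \eqref{interp}, $B_Nv_N$ converges weakly in $L^2$, and its limit is $-\Delta u$. Summation by parts gives
\[
\av{\tilde j\,\zeta_N}=-\av{\zeta_N\nabla v_N}+\av{p\,\DIV_N(m_b\zeta_N)}.
\]
The mobility $m_b$ is a polynomial in the two endpoint values, and it equals $m$ on the diagonal. So the discrete divergence $\DIV_N(m_b\zeta_N)$ converges strongly in $L^2$ to $\DIV(m(u)\zeta)$. Both limits follow.
\end{proof}

\begin{lem}\label{lem:tight}
The laws $\PP_\nu$ are exponentially tight in $\X$. For every discontinuous $u\in\X$, $\lim_{\rho\to0}\limsup_NK^{-1}\log\PP_\nu(\mathsf B_\rho(u))=-\infty$.
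\end{lem}
\begin{proof}
Since $\M$ is compact, it suffices (see \cite[Chapter 10]{KL}) to prove, for each $\varphi\in C^\infty(\Td)$ and $\gamma>0$, that
\[
\lim_{\tau\to0}\limsup_{N\to\infty}\frac1K\log\PP_\nu\Big(\sup_{|t-t'|\le\tau}\av{(u_N(t)-u_N(t'))\varphi}>\gamma\Big)=-\infty.
\]
A union bound, applied to $\pm\varphi$, reduces this to a fixed $t'$ and $t\in[t',t'+\tau]$. Summation by parts and \eqref{interp} give, for any $\kappa>0$ and large $N$,
\[
|\av{\tilde j\,\nabla\varphi}|\le C(1+Q)^{1/2}\big(1+\av{|\nabla u|^2}\big)^{1/2}\le\kappa Q+C_\kappa.
\]
So on $\{\int_0^TQ\le R\}$, the integral of $|\av{\tilde j\nabla\varphi}|$ over $[t',t'+\tau]$ is at most $\gamma/4$ when $\tau$ is small. Apply Doob's inequality to $Z^{a\varphi}_t/Z^{a\varphi}_{t'}$ with $a=\tau^{-1/2}$. Up to a negligible term, the probability is at most
\[
e^{-K(cR-T)}+e^{-K(a\gamma/2-Ca^2\tau)}.
\]
Let $N\to\infty$, then $\tau\to0$, and finally $R\to\infty$.
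\end{proof}

We record a consequence of Lemmas \ref{lem:exp} and \ref{lem:cont}. Let $u$ be continuous, let $\varphi,\zeta$ be smooth, and let $R,\gamma>0$. For small $\rho$ and large $N$, outside a negligible event, the conditions $u_N\in\mathsf B_\rho(u)$ and $\int_0^TQ\le R$ imply that $u\in L^2(0,T;H^2)$ and
\begin{equation}\label{local}
\Big|\frac1K\log Z_T^\varphi-I_\varphi[u]\Big|+\Big|W_\zeta-\iint\big(J[u]\cdot\zeta-m(u)|\zeta|^2\big)\Big|\le\gamma.
\end{equation}
Otherwise we could let $\rho\to0$ and $N\to\infty$ together and contradict Lemma \ref{lem:cont}. Here we use that convergence in $\X$ to a continuous path is uniform.

\begin{prop}[Local upper bound]\label{prop:upper}
Let the initial laws satisfy $P_N\le e^{C_0K}\nu$. For every $u\in\X$,
\[
\lim_{\rho\to0}\limsup_{N\to\infty}\frac1K\log\PP_{P_N}(\mathsf B_\rho(u))\le-I[u]+\lim_{\rho\to0}\limsup_{N\to\infty}\frac1K\log P_N(\mathsf B_\rho(u(0))).
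\]
\end{prop}
\begin{proof}
We have $\PP_{P_N}\le e^{C_0K}\PP_\nu$. Thus negligible events can be discarded, and so can $\{\int_0^TQ>R\}$, by \ref{D1}, on letting $R\to\infty$ at the end.

The left side is $-\infty$ if $u$ is discontinuous, by Lemma \ref{lem:tight}, or if $u\notin L^2(0,T;H^2)$, by the observation above. Suppose that $u$ is continuous and in $L^2(0,T;H^2)$, but does not have finite dissipation. By the Riesz theorem, $\sup_\zeta\iint(J[u]\cdot\zeta-m(u)|\zeta|^2)=\infty$. Then \ref{D3}, \eqref{local} and Chebyshev's inequality again give $-\infty$.

In the remaining case, recall that $Z_T^\varphi$ has mean one given $u_N(0)$. By \eqref{local}, the probability of $\mathsf B_\rho(u)$, without the discarded events, is at most
\[
e^{-K(I_\varphi[u]-\gamma)}P_N(\mathsf B_\rho(u(0))).
\]
Let $\gamma\to0$ and optimize in $\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hydro}}
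After removing an event of arbitrarily small probability, we may assume that $H_N[u_N(0)]\le R$. Then $P_N\le e^{C_RK}\nu$ by \ref{C1}, and the laws are tight by Lemma \ref{lem:tight}. By Proposition \ref{prop:upper}, each $u$ with $I[u]>0$ has a neighbourhood whose probability tends to zero. Since $\X$ is separable, every limit law is concentrated on $\{I=0\}$, the set of weak solutions. The initial datum is $u^0$, because evaluation at time $0$ is continuous on $\X$. The last assertion follows from Lemma \ref{lem:uniq} with $V=0$.\qed

\subsection{Proof of Theorem \ref{thm:LDP}}
Proposition \ref{prop:upper} and \ref{C2} give the local upper bound with rate $\mathcal I$. We prove the matching lower bound
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac1K\log\PP_\nu(\mathsf B_\rho(\bar u))\ge-\mathcal I[\bar u]\qquad(\bar u\in\X,\ \rho>0).
\end{equation}
The two local bounds imply that $\mathcal I$ is lower semicontinuous and that the weak large deviation principle holds. Exponential tightness then gives the theorem \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

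\step{Step 1: Reduction to smooth paths.} Let $\mathcal I[u]<\infty$, and let $v$ be optimal in \eqref{Imin}. Then $v=0$ on $\{m(u)=0\}$. Proposition \ref{prop:approx} gives $u^\delta\to u$ and
\[
\mathcal I[u^\delta]\le E[u^\delta(0)]-\min E+\frac14\iint|v^\delta-g[u^\delta]|^2\longrightarrow\mathcal I[u].
\]
For fixed $\delta$, extend $u^\delta$ constantly and its flux $w^\delta v^\delta$ by zero outside $[0,T]$, and mollify both in time. The middle expression converges under this operation, because $u^\delta\in H^1(0,T;H^n)$ for all $n$ and $m(u^\delta)\ge c\delta^2$. So it suffices to prove \eqref{lower} when $\bar u$ is smooth, $0<\bar u<1$, and $\int\bar u$ is constant in time.

\step{Step 2: The tilted process.} For such $\bar u$, let $\varphi$ be the smooth solution with zero spatial mean of the elliptic equation
\begin{equation}\label{tilt}
\p_t\bar u+\DIV\big(J[\bar u]+2m(\bar u)\nabla\varphi\big)=0.
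\end{equation}
Then $I[\bar u]=I_\varphi[\bar u]$. Take $v_N\to\bar u(0)$ as in \ref{C3}. Let $\PP$ be the law of the chain started at $v_N$, and let $\widetilde\PP=Z_T^\varphi\,\PP$. By \ref{C1}, $\PP\le e^{CK}\PP_\nu$. From \eqref{mart},
\[
(Z_T^\varphi)^2\le(Z_T^{4\varphi})^{1/2}\exp\Big(CK\int_0^T\av{c^++c^-}\Big).
\]
The Cauchy-Schwarz inequality and \ref{D4} give $\E(Z^\varphi_T)^2\le e^{CK}$. Therefore
\begin{equation}\label{comp}
\widetilde\PP(\,\cdot\,)\le e^{CK}\PP(\,\cdot\,)^{1/2}.
\end{equation}
In particular the laws $\widetilde\PP$ are tight. Negligible events, and $\{\int_0^TQ>R\}$ for large $R$, have $\widetilde\PP$-probability tending to zero.

\step{Step 3: The tilted process converges to $\bar u$.} Let $u\in\X$. We claim that $u$ has a neighbourhood of vanishing $\widetilde\PP$-probability unless
\[
u(0)=\bar u(0)\qquad\text{and}\qquad I[u]=I_\varphi[u]<\infty.
\]
This is clear if $u(0)\ne\bar u(0)$. If $I[u]=\infty$, use Proposition \ref{prop:upper} and \eqref{comp}. If $I_\varphi[u]<I[u]<\infty$, then \eqref{local} and Proposition \ref{prop:upper} give, for small $\rho$,
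\[
\widetilde\PP(\mathsf B_\rho(u))\le e^{K(I_\varphi[u]-I[u]+2\gamma)}+o(1).
\]
The right side tends to zero for small $\gamma$, which proves the claim.

If $I[u]=I_\varphi[u]<\infty$, then $\varphi$ maximizes $\varphi'\mapsto I_{\varphi'}[u]$. The Euler-Lagrange equation is \eqref{driven} with $V=2\nabla\varphi$. By \eqref{tilt} and Lemma \ref{lem:uniq}, $u(0)=\bar u(0)$ then forces $u=\bar u$. Together with tightness, this shows that $\widetilde\PP(\mathsf B_\rho(\bar u))\to1$ for every $\rho>0$.

\step{Step 4: Conclusion.} Fix $\gamma>0$ and a small $\rho$. By Steps 2 and 3 and \eqref{local}, there is an event contained in $\mathsf B_\rho(\bar u)$, with $\widetilde\PP$-probability tending to one, on which $Z_T^\varphi\le e^{K(I[\bar u]+\gamma)}$. Hence
\[
\PP_\nu(\mathsf B_\rho(\bar u))\ge\nu(v_N)\,\PP(\mathsf B_\rho(\bar u))\ge(1-o(1))\,\nu(v_N)\,e^{-K(I[\bar u]+\gamma)}.
\]
Now \ref{C3} gives \eqref{lower}.\qed

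\subsection{Proof of Theorem \ref{thm:sharp}}
Here $\lambda=N^2/M$ grows like $N^{2-a}$, and $\lambda_b=(2d+1)\lambda-2\theta/M$. We take $v_N$ depending only on $x_1=i/N$, with $Mv_N=n_i$. Let $n_0=\lfloor Mu^0(0)\rfloor$, and let $n_{i+1}-n_i$ be the number
\[
M\big(u^0((i+1)/N)-u^0(i/N)\big)
\]
rounded to an integer towards zero. Since $u^0$ is even, these increments sum to zero over a period, so $v_N$ is well defined. The errors in $v_N$ and in its discrete gradient are $O(N/M)=o(1)$. Hence $v_N$ takes values in $[0,1]$, $v_N\to u^0$, and $H_N[v_N]$ is bounded.

Before rounding, consecutive increments differ by $O(M/N^2)<1$. After rounding, they differ by at most one. So $|\Delta_Nv_N|\le\lambda$ and $|s|\le2\lambda+2|\theta|$ on every bond. Every jump from $v_N$ therefore raises the Hamiltonian by at least $\lambda_b-|s|\ge\lambda-C$. The total jump rate is at most $CN^{d+2}Me^{-\lambda/2}$, which tends to zero.

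Finally, if $u^0$ were stationary, its chemical potential would be constant. Since $\Delta u^0$ is an affine function of $u^0$, this would make $\Phi'$ affine on $[\frac14,\frac34]$, which is false.\qed

\appendix
\section{Results from classical analysis}

\subsection{Finite differences}
\begin{lem}\label{lem:FD}
For $q\ge2$, there are $\alpha_0,\dots,\alpha_{q-2}$ with sum $1$ such that, for all $f\in C^q(\R)$,
\[
\Big|f'(k)-\sum_i\alpha_i\big(f(k+i)-f(k+i-1)\big)\Big|\le C_q\sup_{|t-k|\le q}|f^{(q)}(t)|.
\]
\end{lem}
\begin{proof}
A polynomial of degree less than $q$ is determined, up to a constant, by its $q-1$ differences $f(i)-f(i-1)$, $0\le i\le q-2$. So $f'(0)$ is a fixed linear combination of them. The choice $f(t)=t$ gives $\sum\alpha_i=1$. The general case follows from Taylor's formula.
\end{proof}

\subsection{Square roots}
The next inequality is due to Lions and Villani \cite{LV}.
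\begin{lem}\label{lem:LV}
Let $2\le\ell\le3$, $u\in\M$ and $\Delta u\in L^\ell$. Then $\sqrt u,\sqrt{1-u}\in W^{1,2\ell}$ and
\[
\big\|\nabla u/\sqrt{m(u)}\big\|_{2\ell}^2\le C\|\Delta u\|_\ell,
\]
with $C$ depending only on $d$.
\end{lem}
\begin{proof}
For smooth positive $u$,
\[
\int\frac{|\nabla u|^{2\ell}}{u^\ell}=\frac1{\ell-1}\int\frac{\DIV(|\nabla u|^{2\ell-2}\nabla u)}{u^{\ell-1}}\le C\|D^2u\|_\ell\Big(\int\frac{|\nabla u|^{2\ell}}{u^\ell}\Big)^{1-1/\ell}.
\]
Use the Calder\'on-Zygmund inequality, and pass to general $u$ through $u_\delta+\delta$. Apply the result to $u$ and $1-u$, and note that $1/m(u)=1/u+1/(1-u)$.
\end{proof}

\subsection{Commutators}
We use the following form of the lemma of DiPerna and Lions \cite{DL}.
\begin{lem}\label{lem:comm}
If $w\in W^{1,6}(\Td)$ and $z\in L^3(\Td)$, then $w\nabla z_\delta-\nabla(wz)_\delta$ is bounded in $L^2$ by $C\|\nabla w\|_6\|z\|_3$, and it tends to $-z\nabla w$ in $L^2$.
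\end{lem}
\begin{proof}
The expression equals $\int\nabla\eta_\delta(x-y)(w(x)-w(y))z(y)\,dy$. The bound follows from H\"older's inequality and $\|w-w(\cdot-y)\|_6\le|y|\|\nabla w\|_6$. The convergence is clear for smooth $w$ and $z$, and it extends by density.
\end{proof}

\end{document}
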